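\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Horn inequalities in $K$-theory]{Horn inequalities in $K$-theory and fractional cells of Gelfand--Zetlin polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Horn's problem for the $K$-theoretic Littlewood--Richardson coefficients in the case when one of the three partitions has distinct parts. In this case saturation holds, and nonvanishing can be decided in polynomial time. We also show that saturation is false for arbitrary partitions. The proofs use a continuous version of the cells in Presnova and Smirnov's subdivision of a Gelfand--Zetlin polytope.
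\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study which terms occur in a product of two Grassmannian Grothendieck polynomials,
\[
G_\lambda G_\mu=\sum_\nu \beta^{e}\,k_{\lambda\mu}^\nu\,G_\nu,\qquad e=|\nu|-|\lambda|-|\mu|.
\]
We call $e$ the \emph{excess} of the triple $(\lambda,\mu,\nu)$. The nonnegative integers $k_{\lambda\mu}^\nu$ are, up to sign, the structure constants of the $K$-theory of Grassmannians. A tableau rule for them was found by A.\,Buch~\cite{Buch}. For $e=0$ they are the Littlewood--Richardson coefficients $c_{\lambda\mu}^\nu$.

The case $e=0$ is well understood. By the work of A.\,Klyachko~\cite{Kly} and of A.\,Knutson and T.\,Tao~\cite{KT}, the condition $c_{\lambda\mu}^\nu\ne0$ is equivalent to Horn's linear inequalities. A central step is the \emph{saturation} theorem: $c_{N\lambda,N\mu}^{N\nu}\neq0$ implies $c_{\lambda\mu}^\nu\ne0$. As a consequence, nonvanishing is decidable in polynomial time~\cite{DM,MNS}. Horn's inequalities and saturation were extended to quantum cohomology by P.\,Belkale~\cite{Bel08}, and to equivariant cohomology by D.\,Anderson, E.\,Richmond, and A.\,Yong~\cite{AnRY}. A polynomial algorithm in the equivariant case was given by A.\,Adve, C.\,Robichaux, and A.\,Yong~\cite{AdRY}.

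Much less is known in $K$-theory. Buch observed that the triples with nonzero coefficient do not form a semigroup: $k_{(1),(1)}^{(2,1)}=1$, while $k_{(2),(2)}^{(4,2)}=0$. To our knowledge, three problems have remained open (cf.\ the discussions in \cite{Buch,AdRY}): to find Horn-type conditions for nonvanishing, to determine its complexity, and to decide whether
\begin{equation}\label{eq:sat}
k_{N\lambda,N\mu}^{N\nu}\ne0\quad\Longrightarrow\quad k_{\lambda\mu}^\nu\neq0.
\end{equation}
The closest known convexity results concern monomials. L.\,Escobar and A.\,Yong~\cite{EY} proved that the exponents of $G_\lambda$ are all the integer points of a polytope. Recently K.-H.\,Nguyen-Dang and Z.\,Wang~\cite{NW} and Y.\,Cid-Ruiz~\cite{CR} extended this to arbitrary Grothendieck polynomials. The monomial coefficients of $G_\lambda$ are the numbers $k_{\lambda\mu}^\nu$ in which the parts of $\mu$ are very far apart.

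We settle the question~\eqref{eq:sat}: the implication is false for every $N\ge2$. On the other hand, it is true as soon as one of $\lambda,\mu,\nu$, written with $n$ parts, is strictly decreasing. For all such triples we also solve the other two problems. The answer is simplest when all three partitions are strictly decreasing. Then $k_{\lambda\mu}^\nu\ne0$ if and only if $e\geq0$ and
\begin{equation}\label{eq:intro}
\sum_{k\in K}\nu_k\le\sum_{i\in I}\lambda_i+\sum_{j\in J}\mu_j+\min\left(e,\binom r2\right)
\end{equation}
for all Horn triples $(I,J,K)$ of $r$-element subsets of $\{1,\dots,n\}$. For arbitrary partitions we obtain a necessary condition and a sufficient one. These differ, and we do not determine the complexity of the problem in full generality.

Our starting point is the work of E.\,Presnova and E.\,Smirnov~\cite{PS}, who express $G_\lambda$ as a sum over cells in a subdivision of the Gelfand--Zetlin polytope $GZ(\lambda)$. Vertices give the Schur polynomial, and cells of dimension $e$ give the coefficient of $\beta^e$. From this point of view $k_{\lambda\mu}^\nu$ counts certain $e$-dimensional cells. A typical cell is a cube whose sides have length $0$ or $1$. We let its top vertex be any real point and its sides have any lengths between $0$ and $1$. These \emph{fractional cells} form a convex polytope, which plays the role of the hive polytope of~\cite{KT}.

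From a fractional cell we derive inequalities, adapting the puzzle argument of A.\,Knutson, T.\,Tao, and C.\,Woodward~\cite{KTW}. To return from the inequalities to a genuine cell, we follow M.\,Brion~\cite{Brion} and write $k_{\lambda\mu}^\nu$ as the dimension of a space of sections on an intersection of Schubert varieties. We then build a section from a classical tensor product. The relation between such intersections and tensor products goes back to \cite{Bel04}; see also~\cite{BKR}.

\subsection*{Structure of the paper} Section~\ref{sec:prelim} collects the facts we need about Grothendieck polynomials, cells, and Horn inequalities. In Section~\ref{sec:example} we work out the case $n=2$. Section~\ref{sec:main} introduces fractional cells and states the main results. The nonvanishing criterion is proved in Section~\ref{sec:proof}, and the counterexamples to saturation are treated in Section~\ref{sec:general}.

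\section{Preliminaries}\label{sec:prelim}

Partitions are written with exactly $n$ parts, zeros allowed. A partition is \emph{strict} if $\lambda_1>\dots>\lambda_n\geq0$. We write $V_\lambda$ for the irreducible $\GL(n)$-module of highest weight $\lambda$, and $|\lambda|_I=\sum_{i\in I}\lambda_i$. All varieties are complex.

\subsection{Grothendieck polynomials}\label{ssec:groth}

A \emph{set-valued tableau} of shape $\lambda$ has a nonempty subset of $\{1,\dots,n\}$ in each box. The maximum of each set is at most the minimum of the set to its right, and less than the minimum of the set below it. Then $G_\lambda=\sum_T\beta^{|T|-|\lambda|}t^T$, where $|T|$ is the number of letters in $T$ and the monomial $t^T$ records their multiplicities.

Read $T$ by columns from right to left, each column from top to bottom, and each box in decreasing order. We call $T$ \emph{$\mu$-dominant} if adding the content of any initial segment of this word to $\mu$ gives a partition.

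Let $\Gr$ be the Grassmannian of $n$-planes in a space $M$ of dimension $n+w$. For $\lambda_1\le w$, let $\cO_\lambda\in K(\Gr)$ be the class of the structure sheaf of the Schubert variety of codimension $|\lambda|$ indexed by $\lambda$.

\begin{theorem}[{\cite[Theorem 5.4 and \S\,8]{Buch}}]\label{thm:buch}
\begin{enumerate}
\item The number $k_{\lambda\mu}^\nu$ counts the $\mu$-dominant set-valued tableaux of shape $\lambda$ and content $\nu-\mu$.
\item Let $w\ge\lambda_1,\mu_1,\nu_1$, and put $\kappa_j=w-\nu_{n+1-j}$. Then
\[
k_{\lambda\mu}^\nu=(-1)^e\chi\bigl(\Gr,\ \cO_\lambda\cdot\cO_\mu\cdot\cO_\kappa\cdot[\cO(-1)]\bigr).
\]
\item The number $k_{\lambda\mu}^\nu$ does not depend on the number of trailing zeros, and it does not change when all three partitions are conjugated.
\end{enumerate}
\end{theorem}

\subsection{Cells of Gelfand--Zetlin polytopes}\label{ssec:cells}

The polytope $GZ(\lambda)$ consists of real arrays $(x_{ij})_{1\le i\le j\le n}$ with $x_{in}=\lambda_i$ and $x_{i+1,j}\le x_{i,j-1}\le x_{ij}$. The cells of~\cite{PS} that contribute to $G_\lambda$ are called efficient there. Each is determined by its top vertex and by the set of coordinates that are free on it. We take this encoding as the definition.

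\begin{definition}
A \emph{cell} of $GZ(\lambda)$ is an integer point $x\in GZ(\lambda)$ together with numbers $m_{ij}\in\{0,1\}$, for $i<j$, such that
\begin{equation}\label{eq:cell}
x_{i+1,j}\le x_{i,j-1}-m_{ij}.
\end{equation}
Its \emph{dimension} is $\sum m_{ij}$.
\end{definition}

Away from the boundary of $GZ(\lambda)$, the closure of this cell is the product of the segments $[x_{i,j-1}-m_{ij},\,x_{i,j-1}]$. The pairs $(x,m)$ are also the marked patterns of~\cite{MPS}, where the following bijection appears.

\begin{lemma}\label{lem:bij}
Cells of $GZ(\lambda)$ are in bijection with set-valued tableaux of shape $\lambda$. The letter $j$ occurs $x_{ij}-x_{i,j-1}+m_{ij}$ times in row $i<j$, and $x_{jj}$ times in row $j$.
\end{lemma}

\begin{proof}
The minima of the boxes form a semistandard tableau. Let $x_{ij}$ be the number of its entries $\le j$ in row $i$. An additional letter $j$ in row $i$ can only be placed in the last box whose minimum is less than $j$, that is, in column $x_{i,j-1}$. This is allowed exactly when $x_{i+1,j}<x_{i,j-1}$, independently of the other additional letters. We set $m_{ij}=1$ if this letter is present.
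\end{proof}

\subsection{Horn inequalities}

For $I=\{i_1<\dots<i_r\}$ put $\tau(I)=(i_r-r,\dots,i_1-1)$. A \emph{Horn triple} is a triple $(I,J,K)$ of $r$-element subsets of $\{1,\dots,n\}$, where $1\le r\le n$, such that $c_{\tau(I),\tau(J)}^{\tau(K)}\neq0$. By \cite{Kly,KT}, we have $c_{\alpha\theta}^\gamma\ne0$ if and only if $\alpha,\theta,\gamma$ are the spectra of Hermitian matrices $A$, $B$, $A+B$. In this case $|\gamma|_K\le|\alpha|_I+|\theta|_J$ for all Horn triples.

We need the version without the trace condition, which is due to S.\,Friedland and W.\,Fulton.

\begin{theorem}[\cite{Fri,Ful}]\label{thm:fulton}
Partitions $\alpha,\theta,\gamma$ satisfy $|\gamma|_K\le|\alpha|_I+|\theta|_J$ for all Horn triples if and only if $c_{\alpha^\circ\theta^\circ}^\gamma\ne0$ for some partitions $\alpha^\circ\subseteq\alpha$ and $\theta^\circ\subseteq\theta$.
\end{theorem}

\begin{corollary}\label{cor:fulton}
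Let $\alpha,\theta,\gamma$ be partitions, and put $d=|\gamma|-|\alpha|-|\theta|$.
\begin{enumerate}
\item There is a partition $\eta\supseteq\gamma$ with $c_{\alpha\theta}^\eta\neq0$ if and only if $|\gamma|_K\le|\alpha|_I+|\theta|_J$ for all Horn triples.
\item There is a partition $\xi\subseteq\gamma$ with $c_{\alpha\theta}^\xi\neq0$ if and only if $d\ge0$ and $|\gamma|_K\le|\alpha|_I+|\theta|_J+d$ for all Horn triples.
\end{enumerate}
\end{corollary}

\begin{proof}
The ``only if'' part of (1) follows from the inequalities for $(\alpha,\theta,\eta)$. Conversely, by Theorem~\ref{thm:fulton} and the Pieri rule, $V_\gamma$ occurs in $V_\alpha\otimes V_\theta\otimes(V^*)^{\otimes p}$ for some $p$, where $V=\mathbb C^n$. So $V_\gamma\otimes V^{\otimes p}$ and $V_\alpha\otimes V_\theta$ have a common constituent $V_\eta$.

Part (2) is part (1) for the dual modules, twisted by powers of the determinant. Here we use that, for $r<n$, replacing each of $I,J,K$ by the complement of its image under $i\mapsto n+1-i$ preserves Horn triples. The triple with $r=n$ gives $d\ge0$.
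\end{proof}

\section{The two-row case}\label{sec:example}

For $n=2$ the Gelfand--Zetlin polytope is a segment, and everything can be computed by hand.

\subsection{Example}
Let $\lambda=\mu=(2,0)$. The segment $GZ(\lambda)=[0,2]$ is subdivided into three vertices and two edges. All five cells are $\mu$-dominant, and
\[
G_{(2,0)}^2=G_{(2,2)}+\beta\, G_{(3,2)}+G_{(3,1)}+\beta\, G_{(4,1)}+G_{(4,0)},
\]
where the terms are listed in their order along the segment. A term $G_{(4,2)}$ would correspond to the whole segment $[0,2]$. This is too long to be a cell, which explains Buch's example.

\subsection{Arbitrary two-row shapes}
A cell $[x_{11}-m_{12},x_{11}]$ of content $\nu-\mu$ has $x_{11}=\nu_1-\mu_1$ and $m_{12}=e$. It lies in $[\lambda_2,\lambda_1]$ and is $\mu$-dominant exactly when
\[
0\le e\le1,\qquad \nu_1\le\lambda_1+\mu_1,\qquad \nu_2\le\lambda_1+\mu_2,\qquad \nu_2\le\lambda_2+\mu_1.
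\]
These are the conditions~\eqref{eq:intro}. Here the content determines the cell, so allowing real coordinates changes nothing. For larger $n$ this is the main difficulty.

\section{Fractional cells and the criterion for nonvanishing}\label{sec:main}

In this section we write the conditions on a $\mu$-dominant cell in a symmetric form, and then state the main results.

\subsection{Fractional cells}

\begin{definition}\label{def:prehive}
A \emph{prehive} is a triple of real arrays $(x_{ij})$, $(y_{ij})$, $(z_{ij})$, where $1\le i\le j\le n$, such that $z_{ij}=x_{ij}+y_{ij}$ and
\begin{equation}\label{eq:rhombi}
x_{i,j-1}\le x_{ij},\qquad y_{i+1,j}\le y_{i,j-1},\qquad z_{i+1,j}\le z_{ij}\qquad(i<j).
\end{equation}
Its \emph{boundary} is the triple of sequences $(x_{in})_i$, $(y_{1j})_j$, $(z_{jj})_j$, which need not be monotone. Its \emph{defects} are the numbers
\[
m_{ij}=x_{i,j-1}+y_{i+1,j}-z_{ij}\qquad(i<j).
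\]
A \emph{fractional cell} is a prehive whose defects all lie in $[0,1]$. We denote by $P(\lambda,\mu,\nu)$ the convex polytope of fractional cells with boundary $(\lambda,\mu,\nu)$.
\end{definition}

Prehives with zero defects are the hives of~\cite{KT}, written in terms of differences along edges. The definition of $m_{ij}$ can be rewritten in two ways:
\begin{equation}\label{eq:defect}
y_{i+1,j}-y_{ij}=x_{ij}-x_{i,j-1}+m_{ij},\qquad z_{ij}-z_{i+1,j}=x_{i,j-1}-m_{ij}-x_{i+1,j}.
\end{equation}
Summing the first identity over $i<j$ gives $\sum m_{ij}=e$ on $P(\lambda,\mu,\nu)$.

\begin{prop}\label{prop:count}
The coefficient $k_{\lambda\mu}^\nu$ is the number of integer points of $P(\lambda,\mu,\nu)$.
\end{prop}

\begin{proof}
First we check that $\mu$-dominance can be tested by reading the rows from top to bottom, each from right to left, with each box in decreasing order. Consider only the letters $j-1$ and $j$. Two of them are read in different orders by rows and by columns only if one is strictly north and strictly west of the other. This happens only within a maximal block of $p$ adjacent columns that have $j-1$ in some row and $j$ in the next row. The block contributes the consecutive subword $(j-1)^pj^p$ to one reading and $(j-1,j)^p$ to the other. Neither subword affects dominance.

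Now take a cell $(x,m)$ and its tableau. Let $y_{ij}$ be $\mu_j$ plus the number of letters $j$ above row $i$, and put $z=x+y$. By Lemma~\ref{lem:bij}, the identities~\eqref{eq:defect} hold, and the content is $\nu-\mu$ exactly when $z_{jj}=\nu_j$ for all $j$. The first and third inequalities in~\eqref{eq:rhombi} say that $(x,m)$ is a cell. The second one is the dominance condition just after the letters $j$ of row $i<j$ have been read. For $i=j$ this condition is $\nu_j\le\nu_{j-1}$, which always holds. Conversely, an integer point of $P(\lambda,\mu,\nu)$ is recovered from its pair $(x,m)$ by~\eqref{eq:defect}.
\end{proof}

We draw a prehive on a triangle of side $n$ divided into unit triangles. The edges of the upward triangle $U_{ij}$, for $i\le j$, carry $x_{ij},y_{ij},z_{ij}$. The edges of the downward triangle $D_{ij}$, for $i<j$, carry $x_{i,j-1},y_{i+1,j},z_{ij}$. Like the $K$-theoretic puzzles of Buch and Tao (see~\cite{Vak}), this picture can be rotated. Put $\alpha^*=(-\alpha_n,\dots,-\alpha_1)$.

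\begin{lemma}\label{lem:rotate}
Rotation by $120^\circ$ takes prehives with boundary $(\lambda,\mu,\nu)$ to prehives with boundary $(\mu,\nu^*,\lambda^*)$, and it permutes the defects.
\end{lemma}

\begin{proof}
Index $U_{ij}$ by $(i-1,j-i,n-j)$ and $D_{ij}$ by $(a,b,c)=(i-1,j-i-1,n-j)$, and put $\zeta=-z$. Then $x+y+\zeta=0$, and~\eqref{eq:rhombi} becomes
\[
x_{a,b,c+1}\le x_{a,b+1,c},\qquad y_{a+1,b,c}\le y_{a,b,c+1},\qquad \zeta_{a,b+1,c}\le\zeta_{a+1,b,c}.
\]
The defect is $x_{a,b,c+1}+y_{a+1,b,c}+\zeta_{a,b+1,c}$. The boundary conditions are $x_{a,b,0}=\lambda_{a+1}$, $y_{0,b,c}=\mu_{b+1}$, and $\zeta_{a,0,c}=\nu^*_{c+1}$. The required map is $(x',y',\zeta')_{a,b,c}=(y,\zeta,x)_{c,a,b}$.
\end{proof}

\subsection{Main results}

For a sequence $\alpha$ put
\[
\widehat\alpha_i=\alpha_i+i-1,\qquad \alpha^\dn_i=\min_{p\le i}\widehat\alpha_p,\qquad \alpha^\up_i=\max_{p\ge i}\widehat\alpha_p.
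\]
If $\lambda$ is a partition, then so are $\lambda^\dn$ and $\lambda^\up$. If $\lambda$ is strict, both are equal to $\widehat\lambda$. The partition $\lambda^\dn$ is known as the largest shape in the Schur expansion of $G_\lambda$; see~\cite{Len}.

\begin{theorem}\label{thm:main}
Suppose that at least one of the partitions $\lambda,\mu,\nu$ is strict. Then the following conditions are equivalent:
\begin{enumerate}
\item $k_{\lambda\mu}^\nu\neq0$;
\item the polytope $P(\lambda,\mu,\nu)$ is nonempty;
\item $e\ge0$, and for every Horn triple $(I,J,K)$ we have
\begin{align}
|\nu|_K&\le|\lambda|_I+|\mu|_J+e,\label{eq:H1}\\
|\nu^\up|_K&\le|\lambda^\dn|_I+|\mu^\dn|_J;\label{eq:H2}
\end{align}
\item there are partitions $\xi,\eta$ with $c_{\lambda\mu}^\xi\ne0$ and $c_{\lambda^\dn\mu^\dn}^\eta\neq0$ such that $\xi_j\le\nu_j\le\eta_j-j+1$ for all $j$.
\end{enumerate}
The implications $(3)\Leftrightarrow(4)\Rightarrow(1)\Rightarrow(2)$ hold for arbitrary partitions.
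\end{theorem}

The proof is given in Section~\ref{sec:proof}. Taking $n$ to be the length of $\nu$, we see that the theorem applies to every $\nu$ with distinct nonzero parts and to all $\lambda,\mu\subseteq\nu$.

For a Horn triple we have $\sum_I(i-1)+\sum_J(j-1)-\sum_K(k-1)=\binom r2$. So if all three partitions are strict, condition (3) is exactly~\eqref{eq:intro}.

\begin{corollary}\label{cor:main}
Consider triples in which at least one partition is strict.
\begin{enumerate}
\item The saturation property~\eqref{eq:sat} holds for every $N\geq1$.
\item One can decide whether $k_{\lambda\mu}^\nu\ne0$ in polynomial time, with the parts given in binary.
\item If $\lambda$ is strict and $\mu$ is arbitrary, the partitions $\nu$ occurring in $G_\lambda G_\mu$ are all the integer points of a convex polytope. Moreover, if $\nu^1\subseteq\nu\subseteq\nu^2$ and both $\nu^1$ and $\nu^2$ occur, then so does $\nu$.
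\end{enumerate}
\end{corollary}

\begin{proof}
Dividing a point of $P(N\lambda,N\mu,N\nu)$ by $N$ gives a point of $P(\lambda,\mu,\nu)$, which proves (1). Fractional cells are defined by $O(n^2)$ linear conditions on the arrays and their boundary. This proves (2), by linear programming, and the first claim of (3). The last claim follows from Theorem~\ref{thm:main}\,(4).
\end{proof}

\begin{example}
Let $\lambda=\mu=(2,1,0)$. Then $\lambda^\dn=(2,2,2)$, so $\eta=(4,4,4)$. Every partition of $6$ inside $(4,3,2)$ occurs in $V_\lambda\otimes V_\mu$. Hence, in three variables, $G_\nu$ occurs in $G_\lambda^2$ if and only if $\nu\subseteq(4,3,2)$ and $|\nu|\ge6$.
\end{example}

The strictness assumption cannot be dropped. In the next statement, $a^N$ denotes $N$ parts equal to $a$.

\begin{theorem}\label{thm:counter}
Let $N\ge2$, and put
\[
\lambda=\mu=(6^N,5^N,\dots,1^N,0^N),\qquad \nu=(11^N,10^N,\dots,6^N,5^N).
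\]
Then $k_{N\lambda,N\mu}^{N\nu}\ne0$, but $k_{\lambda\mu}^\nu=0$. Moreover, $k_{s\lambda,s\mu}^{s\nu}=0$ for all integers $1\le s\le N/5$.
\end{theorem}

We prove this theorem in Section~\ref{sec:general}.

\section{Proof of the criterion}\label{sec:proof}

The implication $(1)\Rightarrow(2)$ of Theorem~\ref{thm:main} is Proposition~\ref{prop:count}. A partition $\eta$ satisfies $\eta_j\ge\widehat\nu_j$ for all $j$ if and only if $\eta\supseteq\nu^\up$. Hence $(3)\Leftrightarrow(4)$ is Corollary~\ref{cor:fulton}. It remains to prove $(2)\Rightarrow(3)$ and $(4)\Rightarrow(1)$.

\subsection{From fractional cells to inequalities}

A \emph{puzzle} is a labeling of the edges of our triangular grid by $0$, $1$, $*$, with no $*$ on the boundary, such that the $x$-, $y$-, and $z$-edges of each unit triangle are labeled by one of the triples
\[
(0,0,0),\quad(1,1,1),\quad(1,0,*),\quad(*,1,0),\quad(0,*,1).
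\]
Two triangles sharing a $*$ form a rhombus. Let $I$, $J$, $K$ be the sets of indices $i$, $j$, $k$ for which the boundary edges $x_{in}$, $y_{1j}$, $z_{kk}$ are labeled $1$. By \cite[Theorem 1]{KTW}, the number of puzzles with this boundary is $c_{\tau(I),\tau(J)}^{\tau(K)}$. For instance, for $n=2$ the three rhombi give the triples $(\{1\},\{1\},\{1\})$, $(\{2\},\{1\},\{2\})$, and $(\{1\},\{2\},\{2\})$.

\begin{lemma}\label{lem:puzzle}
For a prehive with boundary $(\alpha,\theta,\gamma)$ and a Horn triple $(I,J,K)$, we have
\[
|\gamma|_K\le|\alpha|_I+|\theta|_J+\sum_{i<j}\max(m_{ij},0).
\]
\end{lemma}

\begin{proof}
Choose a puzzle with boundary $(I,J,K)$, and put the values $x$, $y$, $-z$ on the edges. For a unit triangle $T$, let $s(T)$ be the sum of the values on its edges labeled $1$. Interior edges cancel, so
\[
\sum_{i\le j}s(U_{ij})-\sum_{i<j}s(D_{ij})=|\alpha|_I+|\theta|_J-|\gamma|_K.
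\]
Triangles labeled $(0,0,0)$ and upward triangles labeled $(1,1,1)$ contribute zero to the left-hand side. A triangle $D_{ij}$ labeled $(1,1,1)$ contributes $-m_{ij}$. A rhombus containing $D_{ij}$ contributes
\[
x_{ij}-x_{i,j-1},\qquad y_{i,j-1}-y_{i+1,j},\qquad\text{or}\qquad z_{ij}-z_{i+1,j},
\]
according as its $*$ is on the $z$-, $x$-, or $y$-edge. These numbers are nonnegative by~\eqref{eq:rhombi}.
\end{proof}

\begin{lemma}\label{lem:minima}
Suppose a prehive has nonpositive defects and boundary $(\alpha,\theta,\gamma)$, where $\gamma$ is weakly decreasing. Then there is a prehive with nonpositive defects and boundary $(\alpha',\theta',\gamma)$, where $\alpha'_i\le\min_{p\le i}\alpha_p$ and $\theta'_j=\min_{p\le j}\theta_p$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Put
\[
y'_{ij}=\min_{i\le q\le j}y_{iq},\qquad z'_{ij}=\min_{i\le q\le j}z_{iq},\qquad x'_{ij}=z'_{ij}-y'_{ij}.
\]
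If $y'_{ij}=y_{iq}$, then $x'_{ij}\le z_{iq}-y_{iq}=x_{iq}\le x_{ij}$. Thus $x'\le x$ and $y'\le y$ entrywise.

Let $i<j$. Taking minima in $y_{i+1,q}\le y_{i,q-1}$ gives $y'_{i+1,j}\le y'_{i,j-1}$. We also have $z_{i+1,q}\le z_{iq}$ for $q>i$, and $z_{i+1,i+1}\le z_{ii}$ because $\gamma$ is weakly decreasing. Hence $z'_{i+1,j}\le z'_{ij}$.

Next, $z'_{ij}$ is the smaller of $z'_{i,j-1}$ and $z_{ij}$. We claim that both numbers are at least
\[
x'_{i,j-1}+\max(y'_{ij},\,y'_{i+1,j}).
\]
For $z'_{i,j-1}=x'_{i,j-1}+y'_{i,j-1}$ this holds because $y'_{i,j-1}$ is at least $y'_{ij}$ and at least $y'_{i+1,j}$. For $z_{ij}$ it follows from $z_{ij}\ge x_{i,j-1}+y_{ij}$ and from $m_{ij}\le0$. The claim gives $x'_{i,j-1}\le x'_{ij}$ and $m'_{ij}\le0$.

So $(x',y',z')$ is a prehive with nonpositive defects. It satisfies $x'_{in}\le\alpha_i$, $y'_{1j}=\theta'_j$, and $z'_{jj}=\gamma_j$. In addition, $z'_{ij}\le z'_{i,j-1}$.

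\emph{Step 2.} Put $x''_{ij}=\min_{p\le i}x'_{pj}$, $z''=z'$, and $y''=z'-x''$. The first and third inequalities in~\eqref{eq:rhombi} are clearly preserved. By~\eqref{eq:defect}, the new defects are
\[
m''_{ij}=(x''_{i,j-1}-x''_{i+1,j})-(z'_{ij}-z'_{i+1,j}).
\]
If $x''_{i+1,j}=x'_{i+1,j}$, then $m''_{ij}\le m'_{ij}\le0$. Otherwise $x''_{i+1,j}=x''_{ij}\ge x''_{i,j-1}$, and again $m''_{ij}\le0$. Finally,
\[
y''_{i+1,j}=m''_{ij}+z'_{ij}-x''_{i,j-1}\le z'_{i,j-1}-x''_{i,j-1}=y''_{i,j-1}.
\]
So $(x'',y'',z'')$ is a prehive. Since $y''_{1j}=y'_{1j}$, its boundary is as required.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Take a point of $P(\lambda,\mu,\nu)$. Its defects are nonnegative and add up to $e$. So $e\ge0$, and Lemma~\ref{lem:puzzle} gives~\eqref{eq:H1}.

To prove~\eqref{eq:H2}, suppose first that $\nu$ is strict. Consider the arrays
\[
x_{ij}+(i-1),\qquad y_{ij}+(j-i),\qquad z_{ij}+(j-1).
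\]
Both sides of each inequality in~\eqref{eq:rhombi} are shifted equally, and each defect decreases by $1$. We get a prehive with nonpositive defects and boundary $(\widehat\lambda,\widehat\mu,\widehat\nu)$. The sequence $\widehat\nu=\nu^\up$ is weakly decreasing. Applying Lemma~\ref{lem:minima} and then Lemma~\ref{lem:puzzle}, we obtain~\eqref{eq:H2}.

If $\lambda$ or $\mu$ is strict, we first apply Lemma~\ref{lem:rotate} once or twice. This does not change the system~\eqref{eq:H2}. Indeed, write $I^*=\{n+1-i\mid i\in I\}$. The symmetry of Littlewood--Richardson coefficients shows that $(I,J,K)$ is a Horn triple if and only if $(J,K^*,I^*)$ is one. Moreover,
\[
|(\lambda^*)^\up|_{I^*}=r(n-1)-|\lambda^\dn|_I,\qquad |(\nu^*)^\dn|_{K^*}=r(n-1)-|\nu^\up|_K.\qedhere
\]
\end{proof}

\subsection{From inequalities to nonvanishing}

Let $\lambda,\mu,\nu$ be arbitrary partitions satisfying condition (4). Then $\lambda,\mu\subseteq\xi\subseteq\nu$. Choose $w>\nu_1$, and let $M$, $\Gr$, and $\kappa$ be as in \S\,\ref{ssec:groth}. For a complete flag $F$ in $M$ put
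\[
Z_\lambda(F)=\{S_1\subset\dots\subset S_n\mid \dim S_j=j,\ S_j\subseteq F_{w+j-\lambda_j}\}.
\]
This is a tower of projective bundles. The map $S_\bullet\mapsto S_n$ is the standard resolution of the Schubert variety indexed by $\lambda$, and it is an isomorphism over the open Schubert cell. Schubert varieties have rational singularities, so the class of the structure sheaf of $Z_\lambda(F)$ pushes forward to $\cO_\lambda$.

For $\alpha\in\mathbb Z^n$ put $L(\alpha)=\bigotimes_j(S_j/S_{j-1})^{-\alpha_j}$. In particular, $L(1,\dots,1)$ is the pullback of $\cO(1)$. For three general flags consider
\[
Y=Z_\lambda(F)\times_{\Gr}Z_\mu(F')\times_{\Gr}Z_\kappa(F''),
\]
and write $L,L',L''$ for the line bundles coming from the three factors.

\begin{lemma}\label{lem:sections}
The variety $Y$ is nonempty, and
\[
k_{\lambda\mu}^\nu=\dim H^0\bigl(Y,\ L(\widehat\lambda)\otimes L'(\widehat\mu)\otimes L''(\widehat\kappa)\otimes\cO(1-n-w)\bigr).
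\]
\end{lemma}

\begin{proof}
Since $c_{\lambda\mu}^\xi\neq0$ and $\xi\subseteq\nu$, the product of the three Schubert classes in cohomology is nonzero. So $Y$ is nonempty.

By Kleiman's transversality theorem, the fiber product is transverse, and $Y$ is smooth of pure dimension $e$. By the same theorem, the open set $Y^\circ$ lying over the three open cells is dense in $Y$. Transversality shows that $[\cO_Y]$ pushes forward to $\cO_\lambda\cO_\mu\cO_\kappa$. The map $Y\to\Gr$ is injective on $Y^\circ$, so $\cO(1)$ is nef and big on every component of $Y$. Now Theorem~\ref{thm:buch}\,(2), Serre duality, and the Kawamata--Viehweg vanishing theorem give
\[
k_{\lambda\mu}^\nu=(-1)^e\chi(Y,\cO(-1))=\chi(Y,\omega_Y(1))=\dim H^0(Y,\omega_Y(1)).
\]

It remains to compute $\omega_Y$. Put $h_j=-c_1(S_j/S_{j-1})$. The $j$-th step of the tower $Z_\lambda(F)$ is the bundle of lines in $F_{w+j-\lambda_j}/S_{j-1}$. Its relative tangent bundle has first Chern class $(w-\lambda_j+1)h_j+h_1+\dots+h_{j-1}$. Hence the canonical class of $Z_\lambda(F)$ is
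\[
-\sum_j(w-\lambda_j+1+n-j)h_j.
\]
Since $\omega_{\Gr}=\cO(-n-w)$, the relative canonical bundle of $Z_\lambda(F)\to\Gr$ is $L(\widehat\lambda)$. By transversality, $\omega_Y$ is the product of $\omega_{\Gr}$ and the three relative canonical bundles.
\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(1)$]
We construct a nonzero section of the line bundle in Lemma~\ref{lem:sections}.

Put $d_j=w+j-\lambda_j$. A linear form on $F_{d_j}$ with kernel $F_{d_j-1}$ vanishes on $S_{j-1}$, since $d_{j-1}<d_j$. So it defines a section of $(S_j/S_{j-1})^{-1}$, and this section has no zeros on $Y^\circ$. The same holds for the other two factors. Since $\alpha^\dn\le\widehat\alpha$ entrywise, it is enough to find a nonzero section on $Y$ of
\[
\mathcal L=L(\lambda^\dn)\otimes L'(\mu^\dn)\otimes L''(\kappa^\dn)\otimes\cO(1-n-w).
\]

This line bundle is defined on the larger variety $\Phi$ that parametrizes a plane $S\in\Gr$ together with three complete flags in $S$. We have $\kappa^\dn_j=n+w-1-\nu^\up_{n+1-j}$. Therefore, by the Borel--Weil theorem, the direct image of $\mathcal L$ on $\Gr$ is the bundle associated with $S^*$ and the $\GL(n)$-module
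\[
V_{\lambda^\dn}\otimes V_{\mu^\dn}\otimes V_{\nu^\up}^*.
\]
This module contains $V_\eta\otimes V_{\nu^\up}^*$. Since $\eta\supseteq\nu^\up$, there is a partition $\gamma$ with $c_{\nu^\up\gamma}^\eta\ne0$, and then $V_\gamma$ is a direct summand. The corresponding Schur power of $S^*$ is globally generated. So $\mathcal L$ has a nonzero section $\sigma$ on $\Phi$.

Finally, let $W$ be the variety of quadruples $(F,F',F'',\varphi)$, where the three flags are arbitrary and $\varphi\in\Phi$ lies in their fiber product $Y$. The projection $W\to\Phi$ is proper and surjective. Each fiber is a product of three Schubert varieties in the flag variety of $M$, of types independent of $\varphi$. Hence $W$ is irreducible, and the open set $\{\sigma(\varphi)\neq0\}$ is dense in $W$. By Lemma~\ref{lem:sections}, $W$ dominates the space of triples of flags, and therefore so does this open set. Thus $\sigma|_Y\neq0$ for general $F,F',F''$.
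\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The general case: failure of saturation}\label{sec:general}

Repeated parts force some sides of a cell to have length zero. We apply this observation to the conjugate partitions, where it gives constraints that are not preserved by stretching.

\subsection{A bound on the dimension of a cell}

\begin{lemma}\label{lem:flat}
Every point of $P(\lambda,\mu,\nu)$ satisfies
\[
m_{ij}\le\min\bigl(\lambda_i-\lambda_{n+1+i-j},\ \mu_{j-i}-\mu_j,\ \nu_i-\nu_j\bigr).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:rhombi} and~\eqref{eq:defect}, the defect $m_{ij}$ is at most each of
\[
x_{i,j-1}-x_{i+1,j},\qquad y_{i+1,j}-y_{ij},\qquad z_{i,j-1}-z_{ij}.
\]
In particular, these three differences are always nonnegative. Together with~\eqref{eq:rhombi}, this gives
\[
\lambda_{n+i-j}\le x_{ij}\le\lambda_i,\qquad \mu_j\le y_{ij}\le\mu_{j-i+1},\qquad \nu_j\le z_{ij}\le\nu_i
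\]
for all $i\le j$. Substituting these bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Here $n=7N$ and $e=56N-42N=14N$.

We first check condition (4) of Theorem~\ref{thm:main} for the triple $(N\lambda,N\mu,N\nu)$. Adding the diagonal matrices with entries $(6,5,4,3,2,1,0)$ and $(1,0,2,3,4,5,6)$ gives a matrix with spectrum $(7,6,6,6,6,6,5)$. Repeat each entry $N$ times and multiply by $N$. This shows that $c_{N\lambda,N\mu}^\xi\ne0$ for
\[
\xi=N\cdot(7^N,6^{5N},5^N)\subseteq N\nu.
\]
On each of the seven blocks of rows, the sequence $N\lambda_j+j-1$ runs through $6N,\dots,7N-1$. Likewise, $N\nu_j+j-1$ runs through $11N,\dots,12N-1$. Hence all parts of $(N\lambda)^\dn=(N\mu)^\dn$ are equal to $6N$, and we can take for $\eta$ the partition with all $n$ parts equal to $12N$. The implication $(4)\Rightarrow(1)$ does not require strictness, so $k_{N\lambda,N\mu}^{N\nu}\neq0$.

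Now suppose that $k_{\lambda\mu}^\nu\ne0$. The conjugate partitions, written with $11$ parts, are
\[
\lambda'=\mu'=N\cdot(6,5,4,3,2,1,0,0,0,0,0),\qquad \nu'=N\cdot(7,7,7,7,7,6,5,4,3,2,1).
\]
By Theorem~\ref{thm:buch}\,(3) and Proposition~\ref{prop:count}, the polytope $P(\lambda',\mu',\nu')$ has a point. This point has $\binom{11}2=55$ defects. By Lemma~\ref{lem:flat}, we have $m_{ij}=0$ whenever $i\ge7$, or $j-i\geq7$, or $j\le5$. These conditions define three disjoint sets of $10$ pairs each. Therefore
\[
14N=e=\sum m_{ij}\le55-30=25,
\]
which contradicts $N\ge2$.

Finally, the conjugates of $s\lambda,s\mu,s\nu$ have at most $11s$ rows. If their coefficient is nonzero, then in the same way $14Ns\le\binom{11s}2<61s^2$. This is impossible for $N\ge5s$. \qed

\begin{remark}
For the triples of Theorem~\ref{thm:counter}, the polytope $P(\lambda,\mu,\nu)$ is nonempty but has no integer points. They also show that, for $n=14$, the triples with nonzero coefficient are not the set of integer points of any convex set: $(\lambda,\mu,\nu)$ is the midpoint of the zero triple and $(2\lambda,2\mu,2\nu)$. The obstruction above is that the polytope of the conjugate triple is empty. We do not know whether $k_{\lambda\mu}^\nu\ne0$ whenever both $P(\lambda,\mu,\nu)$ and $P(\lambda',\mu',\nu')$ are nonempty.
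\end{remark}

\end{document}
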